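# The Complexity of Relaxation in Planar Ising Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Max-Cut Depth problem, a graph $G$ and an integer $D$ are given. One has to decide whether every cut of $G$ can be turned into a maximum cut by moving one vertex at a time, without its size ever falling more than $D$ below its initial value. The least such $D$ governs the convergence of simulated annealing. We prove that this problem is PSPACE-complete for planar graphs, already for $D=0$, although maximum cuts of planar graphs can be found in polynomial time. At every fixed temperature, approximating the mixing time of Glauber dynamics on the cuts of an $N$-vertex planar graph within a factor $\exp(N^{1-\varepsilon})$ is shown to be PSPACE-hard. Finally, we show that it is PSPACE-complete to decide whether two ground states of a $\pm J$ spin glass on the square lattice are connected by zero-energy flips.

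## 1 Introduction

This paper is about the *Max-Cut Depth* problem. Two cuts of a graph $G$ are adjacent if one is obtained from the other by moving a single vertex to the other side. The *depth* of $G$ is the least $D$ such that every cut, say of size $m$, is joined to a maximum cut by a walk through cuts of size at least $m-D$. Given $G$ and $D$, the problem asks whether the depth is at most $D$. In particular, depth 0 means that local search with sideways moves can reach an optimum from every starting point.

The depth is a basic parameter of stochastic local search. Hajek [8] proved that simulated annealing with temperature $c/\log k$ in step $k$ converges to the optimal solutions if and only if $c$ is at least the depth. Holley and Stroock [12] showed that a closely related quantity determines the spectral gap at low temperature. In physical terms, cuts are the configurations of an Ising antiferromagnet without external field, and the depth measures its most stable metastable state.

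For planar graphs, the equilibrium behaviour of this model is computationally easy. Ground states [2,7], the partition function [5] and exact samples [20] can all be obtained in polynomial time. Local dynamics is nevertheless observed to be very slow, see e.g. [10]. This raises the question whether planarity also makes it easy to determine *how* slow the dynamics is on a given instance.

Several hardness results point in this direction. Kern [14] studied the complexity of computing depths, and made two conjectures that tie it to the complexity of the optimization problem itself. Woeginger [21] refuted both, assuming P ≠ NP. Middleton [17] studied barriers to the motion of a self-avoiding interface in a planar ferromagnet, and showed that computing them is NP-hard. Cardinal et al [4] showed that reachability between two solutions of a planar Not-All-Equal 3-SAT instance is PSPACE-complete. Replacing clauses by triangles, this gives hardness of reachability between two given maximum cuts of a planar multigraph. That result concerns the optimal solutions reachable from a given one, whereas the depth is a maximum over *all* states. Bhatnagar, Bogdanov and Mossel [3] proved that estimating mixing times is PSPACE-complete. They name Gibbs samplers for spin glasses as a motivation, but their result is for chains whose transition rule is an arbitrary circuit. To our knowledge, the complexity of both the depth and the mixing time was open for planar Ising models.

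In Section 3 we show that Max-Cut Depth is PSPACE-complete for planar graphs. The difficulty is that a simulation of logical constraints needs constants, and without a field these cannot be enforced in the ground state of a planar graph. We therefore run the simulation inside a metastable state, in which the constants are provided by a ring of domain walls. Any missing wall or violated constraint allows the whole ring to collapse. This gives the required control over all states.

In Section 4 we turn to positive temperature. For every fixed temperature and every $\varepsilon>0$, it is PSPACE-hard to approximate the mixing time of Glauber dynamics on the cuts of an $N$-vertex planar graph within a factor $\exp(N^{1-\varepsilon})$. The exponent is optimal, since this mixing time is always at most $\exp(O(N))$.

A related question concerns the *clusters* of ground states, which are the classes connected by flips that do not change the energy. For the $\pm J$ spin glass on a lattice, Hartmann [9] gave a one-sided heuristic test for whether two ground states lie in the same cluster. Amoruso, Hartmann and Moore [1] gave numerical bounds for barriers between ground states on the square lattice. In Section 5 we prove that the cluster question is PSPACE-complete already for the square lattice with couplings $\pm1$. The proofs of starred statements are given in the appendix.

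## 2 Preliminaries

Graphs are simple. Let $G$ have nonzero integer edge weights $J_e$, also called *couplings*. A *state* is a map $\sigma:V(G)\to\{0,1\}$, where $\sigma$ and its complement are identified. An edge is *cut* if its ends have different values. The *energy* $H(\sigma)$ is the sum of the weights of the cut edges, and a *ground state* is a state of minimum energy. In an unweighted graph we take all $J_e=-1$, so the ground states are the maximum cuts.

An edge is *unsatisfied* if it is positive and cut, or negative and uncut. Up to an additive constant, $H$ is the sum of $|J_e|$ over the unsatisfied edges. We write $\sigma^v$ for the state obtained by *flipping* $v$. Let $s(u,v)=1$ if $\sigma(u)=\sigma(v)$, and $s(u,v)=-1$ otherwise. Then
$$\Delta_v:=H(\sigma^v)-H(\sigma)=\sum_{uv\in E(G)}J_{uv}\,s(u,v).$$
A *walk* is a sequence of single flips. It is *descending* if no flip increases the energy.

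The *solution graph* of a set of Boolean constraints is the subgraph of the hypercube induced by its solutions. The constraint $\mathrm{NAE}(x,y,z)$ forbids the assignments $000$ and $111$. The following notion is due to Gopalan et al [6]. Suppose that a set $\Gamma$ of constraints is replaced by a set $\Gamma'$, which may use new variables that occur nowhere else. The replacement is *faithful* if

- an assignment of the old variables satisfies $\Gamma$ if and only if it extends to a solution of $\Gamma'$,
- the extensions of any such assignment form a connected set, and
- any two adjacent assignments that satisfy $\Gamma$ can be extended with the same values of the new variables.

The last condition is automatic if every old variable occurs in $\Gamma'$ only in clauses, and only with one sign: use an extension of the assignment in which that literal is false. Under a faithful replacement, walks can be both projected and lifted. This gives:

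**Proposition 1** ([6]) *After a sequence of faithful replacements, restriction to the original variables gives a bijection between the components of the two solution graphs.*

## 3 PSPACE-completeness

We reduce from the following problem, which we call *Escape*. The input is a 3-CNF formula $\psi$ with a planar variable-clause incidence graph, and a variable $z$. It is a YES-instance if every component of the solution graph of $\psi$ contains a solution with $z=1$. Clauses are nonempty and contain no variable twice.

**Lemma 2 (\*)** *Escape is PSPACE-hard.*

Let $\psi,z$ be an instance. We first construct a constraint set $\Phi$, then a weighted planar graph $G$, and finally an unweighted one.

Take a plane drawing of the incidence graph of $\psi$, and attach a pendant edge to every variable. Choose a simple closed curve $\gamma$ that avoids the vertices and crosses every edge at least once, with polynomially many crossings. (For instance, join suitable vertical lines alternately above and below a straight-line drawing, and close up around the drawing.) Curves through planar formulas were also used in [16,17].

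At every crossing, place two Boolean variables on the edge, one on each side of $\gamma$. Such a pair is called a *fuse*. On the pendant edge of a variable $v$, the variable closest to $v$ is $v$ itself. All other variables are *new*. The set $\Phi$ consists of the following constraints.

- (C1) For every fuse $\{x,y\}$, except the one that contains $z$, the clause $\neg x\vee\neg y$.
- (C2) For variables $x,y$ that are consecutive on an edge and lie in different fuses, the clause $x\vee y$.
- (C3) For every occurrence of a literal $\ell\in\{v,\neg v\}$ in $\psi$, the clause $\ell\vee x$, where $x$ is the variable closest to $v$ on the corresponding edge.
- (C4) For every clause of $\psi$, a constraint on the variables closest to it on its edges: their disjunction if there are at most two, and NAE if there are three.

Every variable lies in exactly one fuse. Every new variable occurs in at most one constraint that is not of type (C1). Let $F(\alpha)$ be the number of constraints violated by an assignment $\alpha$. We call $\alpha$ *blown* if both variables of some fuse are 1.

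**Lemma 3** *If $\psi,z$ is a YES-instance, then from every assignment a blown assignment can be reached by flips that never increase $F$. Otherwise, the solution graph of $\Phi$ has a component without blown assignments.*

*Proof:* We first check that $\Phi$ arises from $\psi$ by faithful replacements. Consider a literal $\ell$ of a clause $C$. Let $x_1,y_1,\dots,x_r,y_r$ be the variables on its edge, starting at $C$. The constraints on this edge say that
$$x_1\le\neg y_1\le x_2\le\dots\le\neg y_r\le\ell .$$
If $\ell$ is false, all terms are 0. If $\ell$ is true, all terms other than $x_1$ can be raised to 1, from right to left. What remains is the choice, according to (C4), of a nonempty set of at most two true literals of $C$. Such sets exist exactly when $C$ is satisfied, and they are connected under adding and removing one element. Each variable of $C$ occurs with one sign, so this replacement of $C$ is faithful. A pendant edge carries a similar chain without an upper bound, which faithfully replaces the empty set of constraints.

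For a NO-instance, Proposition 1 now gives a component in which $z=0$ throughout. By (C1), it contains no blown assignment.

Now consider a YES-instance, and an assignment that is not blown and has $F>0$. All clauses (C1) hold. If some NAE constraint has values $111$, then lowering one of its variables decreases $F$. Any other violated constraint can be satisfied by raising one of its new variables. This can only violate the clause (C1) of that variable. So $F$ does not increase, and either $F$ decreases or the assignment becomes blown. Repeating this, we reach a blown assignment or a solution. From a solution we can walk to a solution with $z=1$, by Proposition 1. The other variable in the fuse of $z$ occurs only positively, so it can then be raised. □

Let $G_0$ be the graph on the variables of $\Phi$ in which two variables are adjacent if they share a constraint. It inherits a plane drawing in which $\gamma$ crosses only edges within fuses. For $a,b\in\{0,1\}$ we have $2ab=a+b-[a\neq b]$. Also, a triangle has no cut edges if its values are equal, and two otherwise. Summing over the constraints gives integers $h(v)$ and weights $J_{uv}=\pm1$ with
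$$2F(\alpha)=\text{const}+\sum_v h(v)\alpha(v)+\sum_{uv\in E(G_0)}J_{uv}\,[\alpha(u)\ne\alpha(v)].\tag{1}$$

We now construct $G$. Number the fuses $\{x_1,y_1\},\dots,\{x_k,y_k\}$ along $\gamma$. Put
$$\nu=1+\max_v\big(|h(v)|+\deg_{G_0}(v)\big),\qquad w_j=(2+6(k-j))\,\nu\quad(0\le j\le k).$$
Add to $G_0$ the *ring vertices* $a_1,\dots,a_k$ and $b_j,c_j,d_j$ for $0\le j\le k$. Place them on $\gamma$ in the cyclic order
$$b_0,c_0,d_0,\ a_1,(\text{fuse }1),b_1,c_1,d_1,\ \dots,\ a_k,(\text{fuse }k),b_k,c_k,d_k .$$
Add the following edges, where $v$ ranges over $\{x_j,y_j\}$.

| edge | weight | range |
|---|---|---|
| $b_jc_j$ | $2w_j+1$ | $0\le j\le k$ |
| $c_jd_j$ | $2w_j$ | $0\le j\le k$ |
| $d_{j-1}a_j$ | $2w_{j-1}+5\nu$ | $1\le j\le k$ |
| $d_{j-1}v$ | $-5\nu$ | $1\le j\le k$ |
| $a_jv$ | $w_j+1+6\nu-h(v)$ | $1\le j\le k$ |
| $vb_j$ | $w_j+1$ | $1\le j\le k$ |
| $vd_j$ | $-\nu$ | $1\le j\le k$ |
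| $d_kb_0$ | $-4\nu$ | |
| $d_kd_0$ | $4\nu$ | |

Edges between consecutive ring vertices follow $\gamma$. The four new edges at $v$ run alongside $\gamma$ on the side of $v$, with $a_jv$ nested inside $d_{j-1}v$, and $vb_j$ inside $vd_j$. The edge $d_kd_0$ runs alongside the remaining arc. Hence $G$ is planar. Its weights are polynomially bounded.

We represent states with $\sigma(b_0)=0$. The *zero state* has all values 0, and energy 0. A state is *loaded* if all $b_j$ and $c_j$ have value 0, and all $a_j$ and $d_j$ have value 1. Loaded states correspond to assignments $\alpha$ of $\Phi$. In a loaded state, the four new edges at $v\in\{x_j,y_j\}$ contribute $w_j+1-h(v)$ to the energy if $\alpha(v)=0$, and $w_j+1$ if $\alpha(v)=1$. So by (1), on loaded states
$$H=\text{const}+2F(\alpha).\tag{2}$$
Call a state *stable* if $\Delta_v\ge0$ for all $v\ne b_0$. The next lemma is the key property of $G$.

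**Lemma 4** *Every stable state is the zero state, or is loaded and not blown. In a loaded state that is not blown, $\Delta_u>0$ for every ring vertex $u$.*

*Proof:* Consider a stable state. To shorten the notation, we identify vertices with their values.

*Step 1.* The edge $b_jc_j$ outweighs the other edge at $c_j$. The edge $d_{j-1}a_j$ has weight $2w_j+17\nu$, while the other two edges at $a_j$ have total absolute weight at most $2w_j+14\nu$. Hence $c_j=b_j$ and $a_j=d_{j-1}$.

We say that there is a *wall in gap $j$* if $b_j\ne d_j$, and a *wall in fuse $j$* if $a_j\ne b_j$.

*Step 2: if fuse $j$ has no wall, or gap $j$ has no wall, then $x_j=y_j=a_j$.* Suppose that $v\in\{x_j,y_j\}$ differs from $a_j$. Then
$$\Delta_v=-(w_j+1+\nu)+(w_j+1)\,s(v,b_j)-\nu\,s(v,d_j)+r,$$
where $r$ collects $h(v)$ and the edges of $G_0$, so $|r|<\nu$. If $a_j=b_j$, then $\Delta_v\le-2(w_j+1)+r<0$. If $a_j\ne b_j=d_j$, then $v=b_j=d_j$, and $\Delta_v=-2\nu+r<0$. Both contradict stability.

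*Step 3: a wall in fuse $j$ implies a wall in gap $j$.* Otherwise $x_j=y_j=a_j\ne b_j$ by Step 2. Then $\Delta_{b_j}=(2w_j+1)-2(w_j+1)<0$.

*Step 4: for $1\le j\le k$, a wall in gap $j-1$ implies a wall in fuse $j$.* Given a wall in gap $j-1$, we have
$$\Delta_{d_{j-1}}=5\nu\big(1-s(x_j,a_j)-s(y_j,a_j)\big)+r,\qquad|r|\le4\nu .$$
Here $r$ comes from the edges to fuse $j-1$, or from the edge $d_kd_0$ if $j=1$. This expression is negative if $x_j=y_j=a_j$, and positive otherwise. So $x_j$ and $y_j$ are not both equal to $a_j$. By Step 2, fuse $j$ has a wall.

*Step 5: a wall in gap $k$ implies a wall in gap $0$.* Since $2w_k=4\nu$, a wall in gap $k$ gives
$$\Delta_{d_k}=4\nu\big(-1-s(d_k,b_0)+s(d_k,d_0)\big)+r,\qquad|r|\le2\nu .$$
This is positive if $d_0=d_k\ne b_0$, and negative otherwise. So $d_0\ne b_0$.

Steps 3 to 5 form a cycle of implications through all gaps and fuses. If there are no walls, Steps 1 and 2 show that the state is the zero state. Otherwise all walls are present, so the state is loaded. By the formula in Step 4, it is not blown.

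Conversely, consider a loaded state that is not blown. Step 1 gives $\Delta>0$ for all $a_j$ and $c_j$. The formulas in Steps 4 and 5 give the same for all $d_j$. For $j\ge1$, at least one of $x_j,y_j$ equals $b_j$, so $\Delta_{b_j}\ge2w_j+1$. Both edges at $b_0$ are satisfied, so $\Delta_{b_0}>0$. □

**Lemma 5** *If $\psi,z$ is a YES-instance, then every state of $G$ has a descending walk to the zero state that never flips $b_0$.*

*Proof:* It suffices to find, from any other state, such a walk to a state of lower energy. For an unstable state, one flip suffices. A stable nonzero state is loaded by Lemma 4. By Lemma 3 and (2), it has a descending walk to a loaded state that is blown. That state is unstable by Lemma 4. □

**Lemma 6** *If $\psi,z$ is a NO-instance, then there is a nonempty set $T$ of states of $G$ with a common energy $E\ge1$, such that every state outside $T$ that is adjacent to $T$ has energy at least $E+1$.*

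*Proof:* Let $T$ consist of the loaded states that correspond to the component given by Lemma 3. By (2), they have the same energy, and flipping a variable either stays in $T$ or increases the energy. Flipping a ring vertex increases the energy by Lemma 4.

It remains to show that $E>0$. The cut edges between ring vertices are the edges $c_jd_j$ and $d_kb_0$, whose total weight is positive. Each $v\in\{x_j,y_j\}$ contributes at least $w_j+1-|h(v)|-\deg_{G_0}(v)>0$ through its edges. □

**Theorem 7** *Max-Cut Depth is PSPACE-complete for planar graphs, even for $D=0$. For every $\varepsilon>0$, it is PSPACE-hard to distinguish $N$-vertex planar graphs of depth $0$ from those of depth at least $N^{1-\varepsilon}$.*

*Proof:* Let $n=|V(G)|$, and $M=n^K$ for a constant $K$. Replace every edge $e$ of $G$ by $M|J_e|$ internally disjoint unweighted paths. These have length 2 if $J_e>0$, and length 3 if $J_e<0$. The resulting graph is planar, and has $N\le Mn^{O(1)}$ vertices. So $M\ge N^{1-\varepsilon}$ if $K$ is large enough.

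Fix a state $\sigma$ of $G$. A path for $e$ has an odd number of uncut edges exactly when $e$ is unsatisfied. Hence the least energy of an extension of $\sigma$ is $MH(\sigma)+\text{const}$. By flipping inner vertices, uncut edges can be moved along a path and cancelled in pairs, without increasing the energy.

For a YES-instance, follow the walk from Lemma 5. Before flipping a vertex $v$ of $G$, arrange that every path has at most one uncut edge, and that on paths ending in $v$ this edge is incident with $v$. Then the energy equals $MH+\text{const}$ both before and after the flip. This gives a descending walk to a ground state, so the depth is 0.

For a NO-instance, start with an optimal extension of a state in $T$. No ground state extends a state in $T$, since $E>0$. By Lemma 6, every walk to a ground state raises the energy by at least $M$.

Hardness now follows from Lemma 2. For membership in PSPACE, enumerate all initial cuts, and test the existence of a suitable walk using Savitch's Theorem [18]. □

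## 4 Mixing times

Fix a rational $\lambda>1$, so that $\ln\lambda$ is the inverse temperature. The *Gibbs distribution* $\pi$ of an unweighted $N$-vertex graph gives a cut of size $m$ probability proportional to $\lambda^m$. In state $x$, *Glauber dynamics* chooses a uniformly random vertex $v$, and flips it with probability $\pi(x^v)/(\pi(x)+\pi(x^v))$. The *mixing time* $t_{\rm mix}$ is the number of steps needed to get within total variation distance $1/4$ of $\pi$ from every initial state. In this section, implied constants may depend on $\lambda$.

For a real function $f$ on states, let
$$\mathcal E(f)=\sum_{x,v}\min\{\pi(x),\pi(x^v)\}\,\big(f(x)-f(x^v)\big)^2 .$$
We use two standard facts [15, Chapters 7, 12 and 13].

- (M1) If $0<\pi(S)\le1/2$, then $t_{\rm mix}\ge\pi(S)/(4q)$, where $q$ is the stationary probability of a step from $S$ to its complement.
- (M2) If $\mathrm{Var}_\pi(f)\le R\,\mathcal E(f)$ for all $f$, with $R\ge1$, then $t_{\rm mix}=O(NR\ln(1/\min\pi))$.

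For (M2), note that the Dirichlet form of the chain is at least $\mathcal E(f)/(4N)$, and that the chain has no negative eigenvalues. A planar graph has at most $3N$ edges, so $\min\pi\ge e^{-O(N)}$. Then (M2) gives $t_{\rm mix}\le e^{O(N)}$.

Let $G$ be the weighted graph from Section 3, let $n=|V(G)|$, and let $M=n^K$ for a constant $K\ge2$. We may assume that $n$ is large. Construct an unweighted planar graph $G'$ as follows. Replace each edge $e$ by $m_e$ paths, of length 2 if $J_e>0$ and of length 3 if $J_e<0$. Attach $L_v$ pendant edges to each $v\in V(G)$. These paths and pendant edges are called *links*. The numbers $m_e$ and $L_v$ are chosen below.

A state $x$ of $G'$ lies *over* its restriction $\sigma$ to $V(G)$. Let $\mu$ be the distribution of $\sigma$ under $\pi$. Given $\sigma$, the links are independent. A set $U$ of uncut edges on a link has weight $\lambda^{-|U|}$, and on a path the parity of $|U|$ is prescribed by $\sigma$.

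Let $Z^0_\ell$ and $Z^1_\ell$ be the total weights of the even and the odd sets on a path of length $\ell$. Since $Z^0_\ell-Z^1_\ell=(1-1/\lambda)^\ell$, the constant $\theta_\ell=\ln(Z^0_\ell/Z^1_\ell)$ is positive. Choose $m_e$ within distance 1 of $M|J_e|/\theta_\ell$, where $\ell$ is the length used for $e$. As $G$ has $O(n)$ edges,
$$\mu(\sigma)/\mu(\tau)=\exp\big(M(H(\tau)-H(\sigma))\pm O(n)\big),\tag{3}$$
where $H$ denotes the energy in $G$.

At a fixed temperature, flipping a vertex of high degree also has an entropic cost. The pendant edges serve to make this cost the same for all vertices of $G$. Flipping $v\in V(G)$ toggles one edge $e$ of each link at $v$. For such a link, let $p$ and $p'$ be its conditional distributions given $\sigma$ and $\sigma^v$. Define its *overlap* as
$$\sum_U\sqrt{p(U)\,p'(U\triangle\{e\})}.$$
This is symmetric in $\sigma$ and $\sigma^v$, so it is a constant in $(0,1]$ that depends only on the length of the link. For a pendant edge it equals $2\sqrt\lambda/(1+\lambda)<1$. Let $B_v$ be the product of the overlaps of the links at $v$.

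Let $A$ be the maximum number of paths ending in one vertex, and put $L=\lceil n(A+1)^2/M\rceil+A+1$. Each pendant edge at $v$ lowers $\ln B_v$ by a fixed positive constant. So we can choose an integer $\Lambda$, and integers $L_v$ with $L\le L_v=O(L)$, such that
$$\ln B_v=-\Lambda\pm O(1)\quad\text{for all }v\in V(G).$$
All these choices can be made in polynomial time. The graph $G'$ has $N\le Mn^{O(1)}$ vertices, where the exponent does not depend on $K$.

For a state $\sigma$ of $G$ and $v\in V(G)$, put
$$Q(\sigma,v)=\sum_{x\text{ over }\sigma}\min\{\pi(x),\pi(x^v)\}.$$

**Lemma 8 (\*)** $Q(\sigma,v)=\sqrt{\mu(\sigma)\mu(\sigma^v)}\,\exp(-\Lambda\pm o(M))$, *uniformly in $\sigma$ and $v$.*

The next proof combines a decomposition of the variance, in the style of [13], with a path argument, in the style of [12].

**Lemma 9** *If $\psi,z$ is a YES-instance, then $t_{\rm mix}(G')\le\exp(\Lambda+o(M))$.*

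*Proof:* Given $f$, let $g(\sigma)$ and $W(\sigma)$ be its conditional mean and variance given $\sigma$. Given $\sigma$, each link has at most four states. Their probabilities are bounded below by a constant, and they are connected by flips of vertices outside $V(G)$. The links are independent, so the Efron–Stein inequality gives
$$\sum_\sigma\mu(\sigma)W(\sigma)=O(\mathcal E(f)).\tag{4}$$
For every $x$ over $\tau$ we have
$$(g(\tau)-g(\tau^v))^2\le3\big[(g(\tau)-f(x))^2+(f(x)-f(x^v))^2+(f(x^v)-g(\tau^v))^2\big].$$
Multiply by $\min\{\pi(x),\pi(x^v)\}$ and sum over $x$. Together with (4), this yields
$$Q(\tau,v)\,(g(\tau)-g(\tau^v))^2\le3\big[\mu(\tau)W(\tau)+\mathcal E(f)+\mu(\tau^v)W(\tau^v)\big]=O(\mathcal E(f)).$$

By Lemma 5, every $\sigma$ has a descending walk to the zero state $\mathbf 0$, and we may assume that it has length at most $2^n$. By (3) and Lemma 8, each of its steps satisfies $Q(\tau,v)\ge\mu(\sigma)\exp(-\Lambda-o(M))$. The Cauchy–Schwarz inequality then gives
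$$\mu(\sigma)\,(g(\sigma)-g(\mathbf 0))^2\le4^n\exp(\Lambda+o(M))\,\mathcal E(f).$$
Sum over all $\sigma$ and add (4). Since $n=o(M)$, this shows that $\mathrm{Var}_\pi(f)\le\exp(\Lambda+o(M))\,\mathcal E(f)$. Now apply (M2). □

**Lemma 10** *If $\psi,z$ is a NO-instance, then $t_{\rm mix}(G')\ge\exp(\Lambda+M/2-o(M))$.*

*Proof:* Let $S$ be the set of states over the set $T$ from Lemma 6. Comparing with the zero state in (3) gives $\pi(S)\le2^ne^{-M+O(n)}\le1/2$. If $\sigma\in T$ and $\sigma^v\notin T$, then $\mu(\sigma^v)\le\mu(\sigma)e^{-M+O(n)}$. By Lemma 8,
$$Q(\sigma,v)\le\mu(\sigma)\exp(-\Lambda-M/2+o(M)).$$
The stationary probability of leaving $S$ is at most the sum of these terms. This sum is at most $n\,\pi(S)\exp(-\Lambda-M/2+o(M))$. Now apply (M1). □

**Theorem 11** *Fix a rational $\lambda>1$ and $\varepsilon>0$. It is PSPACE-hard to approximate the mixing time of Glauber dynamics on the cuts of an $N$-vertex planar graph within a factor $\exp(N^{1-\varepsilon})$.*

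*Proof:* Choose $K$ such that $N^{1-\varepsilon}<M/8$ for large $n$. By Lemmas 9 and 10, the mixing time is at most $\exp(\Lambda+M/8)$ for YES-instances, and at least $\exp(\Lambda+3M/8)$ for NO-instances. Comparing an approximation with $\exp(\Lambda+M/4)$ therefore decides Escape. □

The same theorem holds for Glauber dynamics on spin configurations with the spin of one vertex held fixed. Indeed, the proof of Lemma 9 never uses a flip of $b_0$, and the proof of Lemma 10 remains valid when these flips are forbidden.

## 5 The square lattice

We now consider rectangular pieces of the square lattice in which every edge has coupling $+1$ or $-1$. The *Cluster* problem asks whether two given ground states are joined by a walk through ground states.

We reduce from Nondeterministic Constraint Logic [11]. Here a simple planar cubic graph is given, whose vertices are of two types. An orientation is *legal* if every OR vertex has an incoming edge, and every AND vertex has its designated *blue* edge incoming, or both of its other edges incoming. Hearn and Demaine showed that it is PSPACE-complete to decide whether two legal orientations are connected by single edge reversals through legal orientations.

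Colour the faces of the lattice like a chessboard. Every lattice edge lies on one black face, and every lattice vertex on two. We identify the black faces with the points of $\mathbb Z^2$, called *nodes*, such that two nodes are neighbours if their faces share a vertex. The lattice vertices then correspond to the unit segments between nodes, and we call them *spins*.

**Lemma 12 (\*)** *In polynomial time, a subdivision of the constraint graph can be drawn in the grid of nodes, and extended by leaves to a subgraph $X$ of this grid, such that:*

(i) *one leaf is attached to every OR vertex and to every subdivision node where a path goes straight, and there are no other leaves;*

(ii) *every node of $X$ that is not an OR vertex has a neighbour outside $X$;*

(iii) *at every AND vertex, the blue edge is not the middle one of its three consecutive directions.*

Call the nodes of $X$ *active*, and the spins in $E(X)$ *used*. Take a rectangle of the lattice that contains the active faces and the black faces that touch them. All edges outside the active faces get coupling $+1$.

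For an active face we will choose literals $\ell_1,\dots,\ell_4$ of its four spins, in cyclic order. We then choose its four couplings so that its unsatisfied edges correspond to the changes in the sequence $\ell_1,\ell_2,\ell_3,\ell_4,\neg\ell_1$. The number of changes is odd. We call the face *tight* if there is exactly one, that is, if $\ell_1\ell_2\ell_3\ell_4$ is one of
$$0000,\ 1000,\ 1100,\ 1110,\ 1111,\ 0111,\ 0011,\ 0001.\tag{5}$$

A state is *tight* if all active faces are tight and all other edges are satisfied. If a tight state exists, then the tight states are exactly the ground states. A spin that lies on an inactive black face is never flipped in a walk through tight states. We call such spins *frozen*, and give them the value 0.

**Proposition 13** *Consider an active node other than an OR vertex, and a chain of inequalities between literals of its used spins, in their cyclic order. The couplings of the face can be chosen so that tightness implies the chain, and so that the converse holds when all unused spins are 0.*

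*Proof:* By Lemma 12, the used spins are consecutive, and the face has a frozen spin. Let $\ell_4$ be this frozen spin. By (5), the face is tight if and only if $\ell_1\ge\ell_2\ge\ell_3$. Give the used spins their prescribed literals, negating all of them if the chain is increasing. An unused spin $s$ gets the literal $\neg s$ if it precedes the used spins, and $s$ if it follows them. □

**Theorem 14** *Cluster is PSPACE-complete for the square lattice with couplings $\pm1$.*

*Proof:* For an edge $e=uv$ of the constraint graph, list the used spins $s_1,\dots,s_m$ along its path from $u$ to $v$. The leaf spin of a straight node is listed between the two path spins at that node. Using Proposition 13, impose $s_1\ge s_2\ge\dots\ge s_m$. One fixed $s_i$ with $1<i<m$ serves as the variable "$e$ points to $v$". Call $s_m$ the *claim* of $v$ on $e$, and $\neg s_1$ the claim of $u$ on $e$. So a vertex can only claim an edge that points to it.

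At an AND vertex, let $p_1,p_2,p_3$ be the claims in their consecutive order, with $p_1$ blue. Impose $\neg p_1\le p_2\le p_3$. The solutions $p_1p_2p_3$ form the path $011,111,101,100$. Those that claim only incoming edges form a subpath, which is nonempty exactly when the AND constraint holds.

At an OR vertex with claims $p_1,p_2,p_3$, take $(\ell_1,\ell_2,\ell_3)=(p_1,\neg p_2,p_3)$, and let $\ell_4$ be the leaf spin. The patterns (5) form an 8-cycle. Forgetting $\ell_4$ contracts two of its edges, and gives the 6-cycle of solutions of $\mathrm{NAE}(p_1,p_2,p_3)$. So the patterns that claim only incoming edges form a connected set, which is nonempty exactly when the OR constraint holds.

As in the proof of Lemma 3, the intermediate terms of the chains can always be raised as far as the edge variables allow. So we have obtained a set $\Psi$ of constraints on the used spins, by faithful replacements of the vertex constraints.

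Extend the two given orientations to solutions of $\Psi$, and set all unused spins to 0. This gives two tight states, which are therefore ground states. A walk through solutions of $\Psi$ gives a walk through ground states. Conversely, by Proposition 13, a walk through ground states restricts to a walk through solutions of $\Psi$. Hardness follows from Proposition 1, and membership from Savitch's Theorem. □

In particular, it is PSPACE-hard to approximate the barrier between two ground states on the square lattice within any factor. Unless NP = PSPACE, the diameter of a cluster is not polynomially bounded.

## 6 Discussion

For planar Ising models without a field, ground states and equilibrium samples can be computed in polynomial time. We showed that the depth, the mixing time and the cluster structure are nevertheless PSPACE-hard to determine.

The graphs in Theorems 7 and 11 have unbounded degree, whereas Theorem 14 concerns the lattice but only two given states. This leaves the following question: *Is it PSPACE-hard to compute the depth, or to approximate the mixing time, for the square lattice with couplings $\pm1$?*

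Theorem 11 identifies a spin configuration with its complement, or fixes one spin. It does not cover the chain that does neither, because our construction does not control the time needed to reverse all spins. For the same reason, the complexity of the barrier between a ground state and its own reversal, which is the quantity studied in [1], remains open. Our construction also relies on frustration, and it would be interesting to classify the mixing time problem for ferromagnets.

## A Proof omitted from Section 3

**Lemma 2** *Escape is PSPACE-hard.*

*Proof:* It is PSPACE-complete to decide whether the solution graph of a 3-CNF formula $\varphi(u)$ is connected [6]. Here the empty graph counts as connected. Take a second copy $u'$ of the variables, and a new variable $z$. Let
$$\psi_0=\varphi(u)\wedge\varphi(u')\wedge\bigwedge_i(\neg z\vee\neg u_i\vee u_i')\wedge(\neg z\vee u_i\vee\neg u_i').$$
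Suppose that the solution graph of $\varphi$ is connected. From any solution of $\psi_0$ with $z=0$, we can move $u'$ to $u$ and then raise $z$. If it is not connected, start with $u$ and $u'$ in different components. They never become equal, so $z$ remains 0. By Proposition 1, it remains to make $\psi_0$ planar by faithful replacements.

A clause $C\vee C'$ can be replaced by $(p\vee C')\wedge(\neg p\vee C)$, with $p$ new. This is faithful, since every old variable has one sign and there is only one new variable. If $C$ is a single literal, this operation subdivides an edge of the incidence graph.

Draw the incidence graph with polynomially many crossings. After enough subdivisions, we may assume that each crossing is between two clauses $\neg p\vee p'$ and $\neg q\vee q'$, drawn as arcs $pp'$ and $qq'$. We may also assume that these four variables are distinct, and that the two arcs have no other crossings.

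Replace these two clauses by $t_1\vee t_2\vee t_3\vee t_4$, together with eight 2-clauses that express
$$t_1\to\neg p\wedge\neg q,\qquad t_2\to\neg q\wedge p',\qquad t_3\to p'\wedge q',\qquad t_4\to q'\wedge\neg p .$$
The disjunction of the four right-hand sides is $(\neg p\vee p')\wedge(\neg q\vee q')$. The extensions of an assignment correspond to the nonempty sets of true right-hand sides, so they form a connected set. Every old variable has one sign. Hence the replacement is faithful.

The 2-clauses form the cycle $p,t_1,q,t_2,p',t_3,q',t_4$, and the 4-clause is drawn inside it. This removes the crossing. Finally, split each 4-clause by the first operation with $C=t_1\vee t_2$, which preserves planarity. □

## B Proof omitted from Section 4

**Lemma 8** $Q(\sigma,v)=\sqrt{\mu(\sigma)\mu(\sigma^v)}\,\exp(-\Lambda\pm o(M))$, *uniformly in $\sigma$ and $v$.*

*Proof:* For $x$ over $\sigma$, let $\omega(x)=\sqrt{\pi(x)\pi(x^v)}$. The links are conditionally independent, and those not incident with $v$ have the same distribution given $\sigma$ and given $\sigma^v$. Therefore
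$$\sum_{x\text{ over }\sigma}\omega(x)=\sqrt{\mu(\sigma)\mu(\sigma^v)}\;B_v .$$
Let $Y(x)$ be the number of uncut edges at $v$ minus the number of cut edges at $v$. Then
$$\min\{\pi(x),\pi(x^v)\}=\omega(x)\,\lambda^{-|Y(x)|/2}.$$
This proves the upper bound.

For the lower bound, choose $x$ with probability proportional to $\omega(x)$. It suffices to show that $|Y|\le1$ has probability $\exp(-o(M))$. Under this distribution, the pendant edges at $v$ are cut independently with probability $1/2$, and independently of the other links.

Condition on the other links. They contribute at most $A$ to $Y$ in absolute value. Since $L_v\ge A+1$, there is an integer $i\in[0,L_v]$ with $|2i-L_v|\le A+1$, such that $|Y|\le1$ whenever exactly $i$ pendant edges at $v$ are uncut. By the entropy bound for binomial coefficients, this event has probability
$$\binom{L_v}{i}2^{-L_v}\ \ge\ \frac{\exp(-(2i-L_v)^2/L_v)}{L_v+1}\ \ge\ \frac{\exp(-M/n)}{L_v+1}.$$
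As $L_v$ is polynomial in $n$, this is $\exp(-o(M))$. □

## C Proof omitted from Section 5

**Lemma 12** *In polynomial time, a subdivision of the constraint graph can be drawn in the grid of nodes, and extended by leaves to a subgraph $X$ that satisfies (i), (ii) and (iii).*

*Proof:* Consider the *staircase*
$$(0,0),(1,0),(1,1),(2,1),(2,2),(3,2),(3,3),(4,3),(4,4).$$
Take its four rotations about the origin, and all their translates by $8\mathbb Z^2$. These paths are internally disjoint. They form a subdivision of a diagonal grid, with vertex set $8\mathbb Z^2\cup((4,4)+8\mathbb Z^2)$. At every vertex of this grid, the four staircases leave in four different directions, and opposite staircases leave in opposite directions.

A staircase turns at each of its inner nodes. Moreover, every inner node has a neighbour that lies on no staircase. For the staircase displayed above, such neighbours are, in order,
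$$(2,0),\ (1,2),\ (2,0),\ (1,2),\ (4,2),\ (2,3),\ (4,2).$$
The other cases follow by symmetry.

A planar cubic graph has a grid drawing of polynomial size, which can be computed in polynomial time [19]. After refining the drawing, we can reroute the edges near each AND vertex, keeping their cyclic order, so that (iii) holds. Transfer this drawing to the diagonal grid.

A path can now go straight only at vertices of the diagonal grid. At each such vertex, and at each OR vertex, attach the first inner node of an unused staircase as a leaf. These leaves are distinct, so (i) holds.

For inner nodes of staircases, which include the leaves, (ii) was verified above. A vertex of the diagonal grid that lies in $X$ and is not an OR vertex has degree at most 3 in $X$. So it has an unused staircase that does not carry its leaf. The first inner node of that staircase lies outside $X$, which proves (ii). □
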